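\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\tn}[1]{\|#1\|_{(\tau)}}
\newcommand{\sn}[1]{\|#1\|_{[\ell]}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}

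\title{Sparse Blind Deconvolution from Subsampled Data\\ without Spectral Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two signals of length $n$, which are $s_1$- and $s_2$-sparse over known Gaussian dictionaries, are to be recovered from $m$ samples of their circular convolution. The guarantees of Lee, Li, Junge, and Bresler for this problem require flat spectra. Their algorithm also needs a dominant coefficient in each signal, and a projection that is not known to be tractable. We show that, for any sampling pattern, all sparse pairs are stably recoverable once $m\gtrsim d:=s_1\log(en/s_1)+s_2\log(en/s_2)$, and that this order is optimal. We then give a polynomial-time algorithm that succeeds at $m\gtrsim d/\gamma^2$ when one signal has a coefficient of relative size $\gamma$. If at least three quarters of the convolution is observed, the algorithm succeeds at $m\gtrsim d$ under no assumption other than sparsity. In particular, it handles sparsity levels proportional to $n$.
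\end{abstract}

\section{Introduction}

In blind deconvolution one observes the convolution of two unknown signals and seeks both of them. The problem has no unique solution without a signal model, and it becomes harder when only part of the convolution is sampled. When the signals lie in known subspaces, recovery at nearly optimal sample complexity is possible by convex programming \cite{ARR} and by gradient descent \cite{LLSW}.

Less is known when the signals are sparse with unknown supports. For generic dictionaries, a number of measurements proportional to $s_1+s_2$ gives injectivity \cite{LLB,KK}. Efficient methods based on lifting \cite{LS,FRW} need on the order of $s_1s_2$ measurements. Sparse power factorization (SPF) \cite{LWB} avoids this product for unstructured Gaussian measurements when the signals have dominant coefficients, a requirement that was relaxed in \cite{GKS}. For signals without dominant coefficients, the review in \cite{FRW} identifies $s_1s_2$, up to logarithms, as the best known sample complexity of a tractable and globally convergent method.

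The closest work to ours is that of Lee, Li, Junge, and Bresler \cite{LLJB}, which builds on \cite{LJ}. It treats subsampled convolution with two Gaussian dictionaries. For signals with spectral flatness levels $\mu_1$ and $\mu_2$, it proves stable recovery at
\begin{equation}\label{eq:old}
m\ge C(\mu_2s_1+\mu_1s_2)\log^5 n .
\end{equation}
Typical signals have $\mu_i$ of order $\log n$, but some sparse signals have $\mu_i$ of order $s_i$. The algorithmic guarantee in \cite{LLJB} further assumes that both coefficient vectors are peaked, with $\norm{\cdot}_\infty\ge0.78\norm{\cdot}_2$. It also assumes exact projections onto the set of sparse and spectrally flat signals, for which only a heuristic is available.

Without subsampling, the measurements are independent rank-1 projections in the Fourier domain. Stability can then be obtained from isometries into $\ell_1$, as in \cite{CZ,CDDD,FGJR}. Subsampling mixes the frequencies and destroys this independence. An ordinary restricted isometry property (RIP) without flatness is stated for full sampling in the preprint \cite{AKR}. We do not use it, because the example in Section~\ref{sec:priors} shows that its upper inequality fails when $s_1s_2\gg n$.

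This paper improves both main theorems of \cite{LLJB} in the same measurement model. We remove spectral flatness and the intractable projection, and we reach the optimal sample complexity. When $m\ge 3n/4$, we remove peakedness as well. To our knowledge, this is the first polynomial-time guarantee for sparse blind deconvolution that covers all sparse pairs beyond the range $s_1s_2\lesssim n$. It is new even for full sampling. Table~\ref{tab} gives a comparison.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c|c}
 & \#Measurements & Subsampling & Polynomial time & Additional assumptions\\\hline\hline
\cite[Thm.~4.1]{LLJB} & \eqref{eq:old} & any & not known & flatness\\\hline
\cite[Thm.~4.2]{LLJB} & \eqref{eq:old} & any & given projections & flatness, both peaked\\\hline
\cite{FRW} & $s_1s_2\operatorname{polylog}n$ & no & yes & one dictionary is $I$\\\hline
Theorem~\ref{thm:stable} & $O(d)$ & any & not known & none\\\hline
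Theorem~\ref{thm:alg}(a) & $O(d/\gamma^2)$ & any & yes & one signal $\gamma$-peaked\\\hline
Theorem~\ref{thm:alg}(b) & $O(d)$ & $m\ge3n/4$ & yes & none\\\hline
\end{tabular}
\caption{Guarantees for sparse blind deconvolution, with $d=s_1\log(en/s_1)+s_2\log(en/s_2)$. The model of \cite{FRW} differs from the one in the other rows.}
\label{tab}
\end{table}

The proofs have two main ingredients. The first is a norm on the measurements that charges spectral peaks in $\ell_1$, in the spirit of Huber's loss \cite{Huber}. In this norm the measurement operator is nearly isometric on all sparse low-rank matrices. The lower estimate combines \v{S}id\'ak's inequality with Gaussian concentration, a device used in discrepancy theory \cite{Roth}. The use of a non-Euclidean RIP to drive hard thresholding comes from \cite{FL,FS}, and our alternating steps are modeled on SPF.

The second ingredient is an initialization that ignores sparsity. The dictionaries are square, so $3n/4$ samples are comparable to the ambient dimension. We show that they suffice for a spectral estimate to have constant correlation with one of the signals. Such thresholds were studied for phase retrieval in \cite{MM} and for multi-index models in \cite{Troiani,KZM,DDMKL,KMP}, and our matrix-valued preprocessing is modeled on \cite{DDMKL}. Those results are asymptotic and concern independent samples of a fixed signal. We need dependent samples, adversarial noise, and uniformity over all signals. We obtain them from a concentration theorem of Bandeira, Cipolloni, Schr\"oder, and van Handel \cite{BCSV} and a Fock space computation in the manner of Lehner \cite{Lehner}.

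Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:algorithm} describes the algorithm. Section~\ref{sec:main} states the results and reduces them to an RIP and three propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

\section{Problem Statement}\label{sec:problem}

\subsection{Notation}

We write $\ip ab=a^*b$ for vectors and $\ip XY=\operatorname{tr}(X^*Y)$ for matrices. The spectral norm is $\norm\cdot$, the entrywise product is $\odot$, and $F$ is the unitary DFT matrix. The set of $s$-sparse vectors in $\cz^n$ is $\Gamma_s$, and $P_{\Gamma_s}$ keeps $s$ entries of largest magnitude. We put $\nor(x)=x/\norm x_2$ and $\nor(0)=e_1$. For $t\in\cz$, the point of the disc of radius $L$ nearest to $t$ is $[t]_L$. This map acts entrywise on vectors. Constants $C,c>0$ may change from line to line and are absolute unless stated otherwise.

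We use two standard facts throughout. If $g$ has i.i.d.\ $CN(0,1)$ entries and $f$ is real-valued and $K$-Lipschitz, then
\begin{equation}\label{eq:conc}
\Prob\big(\pm(f(g)-\E f(g))\ge t\big)\le e^{-t^2/K^2},\qquad t\ge0.
\end{equation}
For $\epsilon\le1$, the unit vectors of $\Gamma_s$ have an $\epsilon$-net of log-cardinality at most $Cs\log(en/(s\epsilon))$.

\subsection{Measurement model}

Let $\Phi,\Psi\in\cz^{n\times n}$ be independent with i.i.d.\ $CN(0,1/n)$ entries. Let $\Omega\subset\{1,\dots,n\}$ be an arbitrary fixed set of size $m$, and let $S_\Omega$ restrict a vector to $\Omega$. As in \cite{LLJB}, we observe
\[
b=\sqrt{n/m}\,S_\Omega(\Phi u\circledast\Psi v)+z=\A(X)+z,\qquad X=uv^\top ,
\]
where $\circledast$ is circular convolution and the noise $z$ may depend on everything else. Put
\[
A=\sqrt nF\Phi,\qquad B=\sqrt nF\Psi,\qquad U=S_\Omega F^*,\qquad P=U^*U,\qquad \rho=m/n .
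\]
Then $A$ and $B$ are independent with i.i.d.\ $CN(0,1)$ entries, and $P$ is an orthogonal projection of rank $m$ whose diagonal entries all equal $\rho$. The convolution theorem gives
\begin{equation}\label{eq:model}
\A(uv^\top)=m^{-1/2}\,U(Au\odot Bv).
\end{equation}
For a general matrix $X$, the vector $Au\odot Bv$ is replaced by the diagonal of $AXB^\top$. In particular, $\E\norm{\A(X)}_2^2=\fn X^2$. The event
\[
\mathcal E=\{\norm A\le3\sqrt n,\ \norm B\le3\sqrt n\}
\]
has probability at least $1-Ce^{-cn}$. On this event $\norm{\A(X)}_2\le9n\fn X$ for all $X$.

\subsection{Priors on signals}\label{sec:priors}

Our signal class and its complexity are
\[
\calM=\{uv^\top:u\in\Gamma_{s_1},\ v\in\Gamma_{s_2}\},\qquad d=s_1\log(en/s_1)+s_2\log(en/s_2).
\]
We call $uv^\top$ \emph{$\gamma$-peaked} if $\norm u_\infty\ge\gamma\norm u_2$ \emph{or} $\norm v_\infty\ge\gamma\norm v_2$. The spectral flatness level of a signal $x$ is $\mathsf{sf}(x)=n\norm{Fx}_\infty^2/\norm{Fx}_2^2$. It appears below only in the comparison with \cite{LLJB}.

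The ordinary RIP fails on $\calM$. Let $u$ be the normalized conjugate of the first $s_1$ entries of the first row of $A$, and build $v$ from $B$ in the same way. Then $w=Au\odot Bv$ has $w_1$ of order $\sqrt{s_1s_2}$. Given the first rows, its other entries are independent and centered with unit variance. Hence
\[
\norm{\A(uv^\top)}_2\ge\frac{|(Pw)_1|}{\sqrt{m\rho}}\ge\frac{w_1}{\sqrt n}-\frac{|\sum_{k>1}P_{1k}w_k|}{\sqrt{m\rho}},
\]
and the last term has second moment at most $1/m$. So $\norm{\A(X)}_2/\fn X$ can be of order $\sqrt{s_1s_2/n}$, and $\norm{\A(X)}_2$ does not measure signal strength on $\calM$. We therefore state stability in the form $\fn{\widehat X-X}\le C\norm z_2$. On spectrally flat signals we also recover the relative criterion of \cite{LLJB},
\begin{equation}\label{eq:relative}
\frac{\fn{\widehat X-X}}{\fn X}\le C\frac{\norm z_2}{\norm{\A(X)}_2}.
\end{equation}

\section{Blind Deconvolution by Clipped Power Iterations}\label{sec:algorithm}

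\subsection{Clipping the residual}

For $\tau\ge1$, define a norm on $\cz^m$ and its dual, the \emph{clipped norm}, by
\[
|h|_\tau^2=\norm h_2^2+\frac m{\tau^2}\norm{U^*h}_\infty^2,\qquad \tn r=\max_{|h|_\tau\le1}|\ip hr| .
\]
The \emph{clipped residual} is
\[
\psi(r)=\operatorname*{argmin}_{h\in\cz^m}\ \norm{h-r}_2^2+\frac m{\tau^2}\norm{U^*h}_\infty^2 .
\]
It is the solution of a second-order cone program. The following properties are proved in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:psi}
For $r,r'\in\cz^m$, $q\in\cz^n$, and $t>0$:
\begin{enumerate}
\item[(i)] $\tn r\le\norm r_2$ and $\tn{Uq}\le\tau m^{-1/2}\norm q_1$.
\item[(ii)] $|\psi(r)|_\tau=\tn r$, $\ip{\psi(r)}r=\tn r^2$, and $\psi(tr)=t\psi(r)$.
\item[(iii)] $\norm{\psi(r)-\psi(r')}_2^2\le\min\{\norm{r-r'}_2^2,\ (\tn r+\tn{r'})\tn{r-r'}\}$.
\item[(iv)] $\norm{\psi(r)-r}_2^2\le\norm r_2^2-\tn r^2$.
\end{enumerate}
\end{lemma}

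\subsection{The iteration and its seeds}

The algorithm has three parameters $\tau$, $\ell$, and $L$, which will be absolute constants. A \emph{right seed} is a unit vector $q_0\in\Gamma_{\ell s_2}$. Starting from $X_0=0$, we iterate
\begin{equation}\label{eq:iter}
\begin{aligned}
G_t&=X_t+\A^*\psi(b-\A(X_t)),\\
u_{t+1}&=\nor\big(P_{\Gamma_{s_1}}(G_t\overline{q_t})\big),\qquad v_{t+1}=P_{\Gamma_{s_2}}(G_t^\top\overline{u_{t+1}}),\\
X_{t+1}&=u_{t+1}v_{t+1}^\top,\qquad q_{t+1}=\nor(v_{t+1}).
\end{aligned}
\end{equation}
A \emph{left seed} is a unit vector in $\Gamma_{\ell s_1}$. It starts the same iteration with the roles of the two factors exchanged.

When $m\ge3n/4$ we construct two spectral seeds. For this step only, we discard samples and rescale so that $m=\lceil3n/4\rceil$. For $t\in\cz$ let
\[
f(t)=\tfrac12\big(|t|^2-\tfrac34\big),\qquad H(t)=\theta\begin{pmatrix}f(t)&t\\ \bar t&f(t)\end{pmatrix},\qquad\theta=\tfrac{35}{36}.
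\]
The eigenvalues $\theta(f(t)\pm|t|)$ are at least $-7/8$. For $y\in\cz^n$, let $H_y$ be the $2n\times2n$ matrix that acts as $H([y_k]_L)$ on the coordinates $(k,n+k)$, for each $k$. Put
\begin{equation}\label{eq:M}
T_y=I-(I+H_y)^{-1},\qquad Z=(n-1)^{-1/2}(A\oplus\overline B),\qquad M_y=Z^*T_yZ .
\end{equation}
Then $\norm{T_y}\le7$, and $\norm{T_y-T_{y'}}\le C(L)\norm{y-y'}_\infty$. Let $(p,q)\in\cz^n\times\cz^n$ be a unit eigenvector for the largest eigenvalue of $M_{\hat y}$, where
\begin{equation}\label{eq:yhat}
\hat y=\sqrt m\,U^*\psi(b)/\tn b .
\end{equation}
The spectral seeds are $\nor(P_{\Gamma_{\ell s_1}}p)$ on the left and $\nor(P_{\Gamma_{\ell s_2}}\bar q)$ on the right. We omit them if the retained samples all vanish.

\medskip
\noindent\textbf{Algorithm 1.} The input is $b$ and a number $N\ge1$ of iterations.
\begin{enumerate}
\item Take $e_1,\dots,e_n$ as left seeds and as right seeds. If $m\ge3n/4$, add the spectral seeds.
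\item Run $N$ steps of \eqref{eq:iter} from each seed.
\item Among the resulting matrices and the zero matrix, return a minimizer $\widehat X$ of $\tn{b-\A(\widehat X)}$.
\end{enumerate}

The algorithm solves $O(nN)$ second-order cone programs and one eigenvalue problem, so its cost is polynomial in $n$ and $N$. Exact solutions are not needed. On $\mathcal E$, an error $\epsilon$ in $\psi$ changes $G_t$ by at most $9n\epsilon$, and the analysis uses the eigenvector only through its Rayleigh quotient.

\section{Main Results}\label{sec:main}

The first theorem shows that sparsity alone gives stable recovery.

\begin{theorem}\label{thm:stable}
There are absolute constants $C,c>0$ with the following property. If $m\ge Cd$, then with probability at least $1-Ce^{-cm}$,
\[
\norm{\A(X-X')}_2\ge0.9\,\fn{X-X'}\qquad\text{for all }X,X'\in\calM .
\]
On this event, for all $X\in\calM$ and all $z$, every minimizer $\widehat X$ of $\norm{b-\A(\cdot)}_2$ over $\calM$ satisfies $\fn{\widehat X-X}\le3\norm z_2$.
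\end{theorem}

The second theorem concerns recovery in polynomial time.

\begin{theorem}\label{thm:alg}
There are absolute constants $\tau,\ell,L,C,c$ such that the output of Algorithm~1 satisfies
\begin{equation}\label{eq:guarantee}
\fn{\widehat X-X}\le2^{1-N}\fn X+C\norm z_2
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] Let $\gamma\in(0,1]$ and $m\ge C\gamma^{-2}d$. With probability at least $1-Ce^{-c\gamma^2m}$, the bound holds for all $\gamma$-peaked $X\in\calM$ and all $z$ with $\norm z_2\le c\gamma\fn X$. For arbitrary $z$ it holds with $C/\gamma$ in place of $C$.
\item[(b)] Let $m\ge\max\{3n/4,\,Cd\}$. With probability at least $1-Ce^{-cn}$, the bound holds for all $X\in\calM$ and all $z$.
\end{enumerate}
\end{theorem}

Part (b) covers all $s_1,s_2\le c'n$ for an absolute constant $c'>0$. Every element of $\calM$ is $\min(s_1,s_2)^{-1/2}$-peaked, so part (a) covers all of $\calM$ at any sampling rate once $m\ge C\min(s_1,s_2)d$.

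The next statement returns to the criterion \eqref{eq:relative}. With $\mu=\min(\mu_1,\mu_2)$, it shows that our theorems imply the recovery guarantees of \cite{LLJB}, with $\log n$ in place of $\log^5n$.

\begin{cor}\label{cor:flat}
Let $\mu\ge1$ and $m\ge C\mu(s_1+s_2)\log(en)$. With probability at least $1-Ce^{-cm/\mu}$, we have $\norm{\A(X)}_2\le C\fn X$ for all $X=uv^\top\in\calM$ with $\min\{\mathsf{sf}(\Phi u),\mathsf{sf}(\Psi v)\}\le\mu$. For these $X$, the estimate of Theorem~\ref{thm:stable} satisfies \eqref{eq:relative}. So does that of Theorem~\ref{thm:alg} whenever \eqref{eq:guarantee} holds, up to the term $2^{1-N}$.
\end{cor}

The order $d$ in Theorem~\ref{thm:stable} cannot be improved.

\begin{prop}\label{prop:lower}
Suppose that, with probability at least $1/2$, some decoder satisfies $\fn{\widehat X-X}\le C_0\norm z_2$ for all $X\in\calM$ and all $z$. Then $m\ge cd/\log(2+C_0)$.
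\end{prop}

Corollary~\ref{cor:flat} and Proposition~\ref{prop:lower} are proved in Appendices~\ref{app:flat} and~\ref{app:lower}.

\subsection{An RIP in the clipped norm}

Let $\calS_\ell$ be the set of $n\times n$ matrices of rank at most $3$ with at most $\ell s_1$ nonzero rows and at most $\ell s_2$ nonzero columns. We say that $\A$ has the \emph{$(\calS_\ell,\tau,\delta)$-RIP} if
\[
(1-\delta)\fn X\le\tn{\A(X)}\le(1+\delta)\fn X\qquad\text{for all }X\in\calS_\ell .
\]

\begin{theorem}\label{thm:rip}
Let $\delta\in(0,1/10]$, $\ell\in\mathbb N$, and $\tau\ge\tau_0(\delta):=(80/\delta)^4$. There are $C,c>0$, depending only on $\delta$ and $\ell$, such that if $m\ge C\tau^2d$, then $\A$ has the $(\calS_\ell,\tau,\delta)$-RIP with probability at least $1-Ce^{-cm/\tau^2}$.
\end{theorem}

\subsection{Stable identifiability}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Apply Theorem~\ref{thm:rip} with $\delta=1/10$, $\ell=2$, and $\tau=\tau_0(\delta)$. The first claim follows from $\calM-\calM\subset\calS_2$ and $\norm\cdot_2\ge\tn\cdot$. A minimizer satisfies $\norm{\A(\widehat X-X)}_2\le2\norm z_2$, which gives the second.
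\end{proof}

\subsection{Guaranteed recovery by Algorithm 1}

Define the restricted spectral norm
\[
\sn G=\max\{|\ip{pq^\top}G|:\ p\in\Gamma_{\ell s_1},\ q\in\Gamma_{\ell s_2},\ \norm p_2=\norm q_2=1\}.
\]
The first proposition is deterministic. By symmetry it also applies to left seeds.

\begin{prop}\label{prop:conv}
Assume the $(\calS_{2\ell},\tau,\delta)$-RIP with $\ell\ge2$ and $\delta\le10^{-4}$. Let $X=uv^\top\in\calM$ be nonzero, let $\norm z_2\le\delta\fn X$, and let $q_0$ be a right seed with $|\ip{q_0}v|\ge a\norm v_2$, where $a>0$. Suppose that either
\begin{enumerate}
\item[(i)] $a\ge32\sqrt\delta$, or
\item[(ii)] $\sn{\A^*\psi(b)-\alpha X}\le a\fn X/16$ for some $\alpha\in[3/4,5/4]$.
\end{enumerate}
Then $\fn{X_t-X}\le2^{-t}\fn X+16\delta^{-1/2}\norm z_2$ for all $t\ge1$.
\end{prop}

The next two propositions supply suitable seeds.

\begin{prop}\label{prop:peak}
Fix $\delta\le10^{-4}$, $\ell\ge2$, and $\tau\ge\tau_0(\delta)$. There are $C,c>0$, depending only on these, with the following property. If $\gamma\in(0,1]$ and $m\ge C\gamma^{-2}d$, then with probability at least $1-Ce^{-c\gamma^2m}$, for all $X\in\calM$ and $\norm z_2\le\gamma\fn X/200$ there is $\alpha\in[3/4,5/4]$ such that
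\[
\sn{\A^*\psi(b)-\alpha X}\le\gamma\fn X/16 .
\]
\end{prop}

\begin{prop}\label{prop:spec}
There are absolute constants $L$ and $\gamma_0,\delta_0\in(0,1)$ with the following property. Let $\delta\le\delta_0$, $\tau\ge\tau_0(\delta)$, and $m=\lceil3n/4\rceil\ge Cd$. With probability at least $1-Ce^{-cn}$, for all nonzero $X=uv^\top\in\calM$ and all $\norm z_2\le\delta\fn X$, every unit top eigenvector $(p,q)$ of $M_{\hat y}$ satisfies
\[
|\ip pu|\ge\gamma_0\norm u_2\qquad\text{or}\qquad|\ip{\bar q}v|\ge\gamma_0\norm v_2 .
\]
Here $C$ and $c$ depend only on $\delta$ and $\tau$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $L,\gamma_0,\delta_0$ from Proposition~\ref{prop:spec}. Set
\[
\ell=\lceil4/\gamma_0^2\rceil,\qquad\delta=\min\{\delta_0,(\gamma_0/100)^2\},\qquad\tau=\tau_0(\delta),
\]
and work on the event that the $(\calS_{2\ell},\tau,\delta)$-RIP holds. All candidates in step 3 lie in $\calM$. For any candidate $X'$,
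\[
(1-\delta)\fn{\widehat X-X}\le\tn{b-\A(X')}+\norm z_2\le(1+\delta)\fn{X'-X}+2\norm z_2 ,
\]
and therefore
\begin{equation}\label{eq:select}
\fn{\widehat X-X}\le2\fn{X'-X}+3\norm z_2 .
\end{equation}
It suffices to find one good candidate. If $X=0$, the zero matrix is one.

(a) If $X$ is $\gamma$-peaked, some coordinate seed has $a=\gamma$. When $\norm z_2\le c\gamma\fn X$, Proposition~\ref{prop:peak} verifies condition (ii) of Proposition~\ref{prop:conv}, and \eqref{eq:guarantee} follows. Otherwise take $X'=0$, whose error is at most $\norm z_2/(c\gamma)$.

(b) If $\norm z_2>\delta\fn X/2$, take $X'=0$. Otherwise the rescaled noise on the retained samples has norm at most $\delta\fn X$, so Proposition~\ref{prop:spec} applies. Suppose that $|\ip{\bar q}v|\ge\gamma_0\norm v_2$, the other case being symmetric. The entries of $\bar q$ removed by $P_{\Gamma_{\ell s_2}}$ have modulus at most $(\ell s_2)^{-1/2}$, and $\norm v_1\le\sqrt{s_2}\norm v_2$. So the right spectral seed has
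\[
a=\gamma_0-\ell^{-1/2}\ge\gamma_0/2\ge32\sqrt\delta .
\]
Proposition~\ref{prop:conv}(i) and \eqref{eq:select} finish the proof.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:rip}}

Let $D=\{U^*h:|h|_\tau\le1\}$. This is the unit ball of a norm on an $m$-dimensional complex space. Each $p\in D$ has $\norm p_2\le1$ and $\norm p_\infty\le\tau/\sqrt m$. For $x\in\cz^n$ put
\[
\Lambda(x)=\max_{p\in D}\norm{p\odot x}_2 .
\]
Fix $X$ with $\fn X=1$. Let $B_k$ be the $k$th row of $B$, and put $\sigma_k=\norm{XB_k^\top}_2$. The $\sigma_k$ are i.i.d., with $\E\sigma_k^2=1$ and $\E\sigma_k^4\le2$, and the vector $\sigma$ is a $1$-Lipschitz function of $B$. Conditioning on $B$ shows that $\A(X)$ has the same law as
\[
r=m^{-1/2}U(\sigma\odot g),
\]
where $g$ has i.i.d.\ $CN(0,1)$ entries and is independent of $B$.

\begin{lemma}\label{lem:mult}
We have $\Prob(\Lambda(\sigma)>8\tau)\le e^{-m}$ and $\E\Lambda(\sigma)\le8\tau$. The same bounds hold for $\Lambda(g)$.
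\end{lemma}

\begin{proof}
For fixed $p\in D$, the quantity $\norm{p\odot\sigma}_2$ has mean at most $1$ and is $\tau/\sqrt m$-Lipschitz in $B$. The ball $D$ has a $1/2$-net in its own norm of size at most $25^m$, and $\Lambda$ is at most twice the maximum over this net. By \eqref{eq:conc},
\[
\Prob(\Lambda(\sigma)>2+2\tau t)\le25^me^{-mt^2}.
\]
Take $t=3$ for the first bound and integrate for the second. For $X$ of rank one, $\sigma$ has the law of $(|g_k|)_k$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:dev}
For $t>0$, $\ \Prob\big(\big|\tn r-\E\tn r\big|>2t\big)\le e^{-m}+4e^{-mt^2/(64\tau^2)}$.
\end{lemma}

\begin{proof}
We have $\tn r=m^{-1/2}\max_{p\in D}|\ip p{\sigma\odot g}|$. This is $m^{-1/2}\Lambda(\sigma)$-Lipschitz in $g$ and $m^{-1/2}\Lambda(g)$-Lipschitz in $\sigma$. By Lemma~\ref{lem:mult}, its expectation over $g$ is $8\tau m^{-1/2}$-Lipschitz in $B$. Apply \eqref{eq:conc} in $g$ on the event $\Lambda(\sigma)\le8\tau$, and then in $B$ to the conditional expectation.
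\end{proof}

\begin{lemma}\label{lem:mean}
If $\epsilon\in(0,1/2]$, $\tau\ge\epsilon^{-4}$, and $m\ge\tau^2$, then $1-10\epsilon\le\E\tn r\le1$.
\end{lemma}

\begin{proof}
The upper bound follows from $\E\norm r_2^2=1$. The entries of $w=\sigma\odot g$ are independent and circularly symmetric with $\E|w_k|^4\le4$. Hence
\[
\operatorname{Var}(w^*Pw)\le\sum_{j\ne k}|P_{jk}|^2+3n\rho^2\le4m .
\]
Since $\norm r_2^2=w^*Pw/m$, we get $\E\norm r_2\ge1-2/\sqrt m\ge1-2\epsilon$.

We next approximate $r$ by a vector with a small spectrum. Let $\sigma'_k=\min(\sigma_k,1/\epsilon)$ and $r'=m^{-1/2}U(\sigma'\odot g)$. Then
\[
\E\norm{r-r'}_2^2=\E(\sigma_1-1/\epsilon)_+^2\le\epsilon^2\E\sigma_1^4\le2\epsilon^2 .
\]
Condition on $\sigma$ and consider the closed convex set
\[
\mathcal K=\{x\in\cz^n:\norm{P(\sigma'\odot x)}_\infty\le\epsilon^{-3}\}.
\]
The real and imaginary parts of each entry of $P(\sigma'\odot g)$ have variance at most $\rho/(2\epsilon^2)$. By Chebyshev's inequality, each exceeds $\epsilon^{-3}/\sqrt2$ in absolute value with probability at most $\rho\epsilon^4$. \v{S}id\'ak's inequality \cite{Sidak} states that a centered real Gaussian vector $(Y_j)$ satisfies $\Prob(|Y_j|\le t_j\text{ for all }j)\ge\prod_j\Prob(|Y_j|\le t_j)$. It gives
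\[
\Prob(g\in\mathcal K)\ge(1-\rho\epsilon^4)^{2n}\ge e^{-4\epsilon^4m}.
\]
The function $\dist(\cdot,\mathcal K)$ is $1$-Lipschitz and vanishes on $\mathcal K$. So \eqref{eq:conc} forces $\E\dist(g,\mathcal K)\le2\epsilon^2\sqrt m$.

Let $g'$ be the point of $\mathcal K$ nearest to $g$, and let $h=m^{-1/2}U(\sigma'\odot g')$. Then $\E\norm{r'-h}_2\le2\epsilon$. Also $\norm{U^*h}_\infty\le\epsilon^{-3}/\sqrt m$, so $|h|_\tau\le\norm h_2+\epsilon$. Testing $h$ against itself gives $\tn h\ge\norm h_2^2/(\norm h_2+\epsilon)\ge\norm h_2-\epsilon$. Therefore
\[
\tn r\ge\norm r_2-2\norm{r-h}_2-\epsilon .
\]
Taking expectations gives $\E\tn r\ge1-(2+2\sqrt2+4+1)\epsilon$.
\end{proof}

Apply Lemma~\ref{lem:mean} with $\epsilon=\delta/80$ and Lemma~\ref{lem:dev} with $t=\delta/16$. For each fixed unit $X$, we obtain $|\tn{\A(X)}-1|\le\delta/4$ except with probability $5e^{-c\delta^2m/\tau^2}$.

For each choice of row and column supports, take a $\delta/8$-net of the unit elements of $\calS_\ell$ with these supports. Volumetric nets for the two factors show that the union of these nets has log-cardinality at most $C(\delta,\ell)d$ (cf.\ \cite[Lemma~3.1]{CP}). So the estimate holds on all the nets with the stated probability.

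Let $\beta$ be the supremum of $\tn{\A(X)}$ over unit $X\in\calS_\ell$. The difference between $X$ and its net point has rank at most $6$. Its singular value decomposition splits it into two elements of $\calS_\ell$, each of norm at most $\delta/8$. Hence $\beta\le1+\delta/4+\delta\beta/4$, which gives $\beta\le1+\delta$. In the same way, $\tn{\A(X)}\ge1-\delta/4-\delta\beta/4\ge1-\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:conv}}

\begin{lemma}\label{lem:grad}
Under the RIP of Proposition~\ref{prop:conv}, every $\Delta\in\calM-\calM$ and every $z$ satisfy
\[
\sn{\A^*\psi(\A(\Delta)+z)-\Delta}\le3\sqrt\delta\,\fn\Delta+\norm z_2/\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Write $r=\A(\Delta)+z$, $\beta=\tn r$, $x=\fn\Delta$, and $\eta=\norm z_2$. Then $|\beta-x|\le\delta x+\eta$. Let $Y$ be a test matrix in the definition of $\sn\cdot$. The span of $\Delta$ and $Y$ lies in $\calS_{2\ell}$. Let $G$ be the orthogonal projection of $\A^*\psi(r)$ onto this span. By Lemma~\ref{lem:psi}(ii) and the RIP,
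\[
\fn G^2=\ip{\A(G)}{\psi(r)}\le(1+\delta)\beta\fn G,\qquad\re\ip G\Delta=\re\ip{\psi(r)}{r-z}\ge\beta^2-\beta\eta .
\]
Consequently
\[
\fn{G-\Delta}^2\le(x^2-\beta^2)+(2\delta+\delta^2)\beta^2+2\beta\eta\le5\delta x^2+5x\eta+4\eta^2\le(3\sqrt\delta x+\eta/\sqrt\delta)^2 .
\]
Finally, $\ip Y{\A^*\psi(r)-\Delta}=\ip Y{G-\Delta}$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $X=uv^\top\in\calM$ be nonzero. If $\sn{G_t-X}\le\epsilon$ and $|\ip{q_t}v|\ge a\norm v_2>0$, then $\fn{X_{t+1}-X}\le4\epsilon/a$.
\end{lemma}

\begin{proof}
For $x\in\Gamma_s$ and any $y$, let $J$ be the union of the supports of $x$ and $P_{\Gamma_s}y$. Since $P_{\Gamma_s}y$ is a best $s$-sparse approximation of the restriction $y_J$, we have $\norm{P_{\Gamma_s}y-x}_2\le2\norm{(y-x)_J}_2$. As $\ell\ge2$, this gives
\[
\norm{P_{\Gamma_{s_1}}(G_t\overline{q_t})-X\overline{q_t}}_2\le2\epsilon,\qquad\norm{v_{t+1}-X^\top\overline{u_{t+1}}}_2\le2\epsilon .
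\]
Since $X\overline{q_t}=\ip{q_t}vu$, the first bound implies $\fn{X-u_{t+1}u_{t+1}^*X}\le2\epsilon/a$. The second says that $\fn{X_{t+1}-u_{t+1}u_{t+1}^*X}\le2\epsilon$. Add the two bounds.
\end{proof}

Normalize $\fn X=1$ and write $\epsilon_t=\fn{X_t-X}$. In case (i), the two lemmas give $\epsilon_1\le16\sqrt\delta/a\le1/2$. In case (ii), Lemma~\ref{lem:step} applied to $\alpha X$ gives $\fn{X_1-\alpha X}\le1/4$, so again $\epsilon_1\le1/2$.

Suppose that $\epsilon_t\le1/2$. Since $\epsilon_t^2\ge1-|\ip{q_t}v|^2/\norm v_2^2$, we have $|\ip{q_t}v|\ge\norm v_2/2$. The two lemmas then give
\[
\epsilon_{t+1}\le24\sqrt\delta\,\epsilon_t+8\norm z_2/\sqrt\delta\le\epsilon_t/2+8\norm z_2/\sqrt\delta\le1/2 .
\]
The proposition follows by induction. \qed

\subsection{Proof of Proposition~\ref{prop:peak}}

Put $\epsilon=\gamma/200$ and normalize $\fn X=1$. By Theorem~\ref{thm:rip}, with the stated probability the RIP on $\calS_\ell$ holds with constant $\delta$ for both $\tau$ and $\tau/\epsilon$.

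Fix unit vectors $u,v,u',v'$, and put
\[
X^\circ=uv^\top,\qquad Y=u'v'^\top,\qquad h=\psi(\A(X^\circ)),\qquad\alpha=\tn{\A(X^\circ)}^2 .
\]
Write $u'=a_1u+u''$ and $v'=a_2v+v''$ with $u''\perp u$ and $v''\perp v$. By \eqref{eq:model} and Lemma~\ref{lem:psi}(ii),
\[
\ip h{\A(Y)}-\alpha\ip{X^\circ}Y=\frac{a_1}{\sqrt m}\ip{U^*h}{Au\odot Bv''}+\frac1{\sqrt m}\ip{U^*h}{Au''\odot Bv'} .
\]
The vector $h$ depends only on $(Au,Bv)$. Given $(A,Bv)$, the first term is a centered complex Gaussian with variance at most $|h|_\tau^2\Lambda(Au)^2/m$. Given $(Au,B)$, so is the second, with variance at most $|h|_\tau^2\Lambda(Bv')^2/m$. By Lemma~\ref{lem:mult},
\[
\Prob\big(|\ip Y{\A^*h-\alpha X^\circ}|>2\epsilon|h|_\tau\big)\le2e^{-m}+2e^{-\epsilon^2m/(64\tau^2)} .
\]

Let $X^\circ$ range over an $\epsilon^2$-net of the unit elements of $\calM$. Let $u'$ and $v'$ range over $1/4$-nets of the unit spheres on all supports of sizes at most $\ell s_1$ and $\ell s_2$. The total log-cardinality is at most $Cd+C(s_1+s_2)\log(1/\epsilon)$. This is at most $C'd$, because $\gamma^{-2}\le m/d\le n/s_i$ for $i=1,2$. A union bound and $|h|_\tau\le1+\delta$ show that, at all net points $X^\circ$,
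\[
\sn{\A^*h-\alpha X^\circ}\le4\epsilon|h|_\tau\le5\epsilon .
\]
The RIP also gives $\alpha\in[3/4,5/4]$.

Now let $\fn{X-X^\circ}\le\epsilon^2$, $\norm z_2\le\epsilon$, and $h'=\psi(\A(X)+z)$. Use the first bound of Lemma~\ref{lem:psi}(iii) for $z$ and the second for $X-X^\circ$. This gives $\norm{h'-h}_2\le3\epsilon$. By Lemma~\ref{lem:psi}(ii), $|h'-h|_\tau\le3$. Therefore
\[
|h'-h|_{\tau/\epsilon}^2\le\norm{h'-h}_2^2+\epsilon^2|h'-h|_\tau^2\le18\epsilon^2 .
\]
The RIP for $\tau/\epsilon$ yields $\sn{\A^*(h'-h)}\le6\epsilon$. Altogether,
\[
\sn{\A^*h'-\alpha X}\le5\epsilon+6\epsilon+2\epsilon^2\le12\epsilon\le\gamma/16 .
\]
This proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:spec}}

Here $\rho=3/4+O(1/n)$, and we may assume that $n$ is large because $n\ge Cd$. Until Step 4 below, fix unit vectors $u,v$ and write
\[
\xi=Au,\qquad\zeta=Bv,\qquad w=\xi\odot\zeta,\qquad Q_k=\tfrac12(|\xi_k|^2+|\zeta_k|^2),\qquad\av=\tfrac1{n-1}\textstyle\sum_{k=1}^n .
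\]
Let $\Pi$ be the orthogonal projection of $\cz^{2n}$ onto the complement of $(u,0)$ and $(0,\bar v)$. For $y\in\cz^n$, with $t_k=[y_k]_L$, define
\[
\kappa(y)=\theta^2\av\big(f(t_k)^2+|t_k|^2\big),\qquad
\chi(y)=\theta\av\big(f(t_k)(Q_k-1)+\re(\overline{t_k}w_k)\big).
\]
Set $c_0=1/2000$. The key lemma says that $M_y$ has an outlying eigenvalue when $\kappa<1<\chi$.

\begin{lemma}\label{lem:gap}
There are $c_1,c_2\in(0,1]$ and $C$, depending only on $L$, with the following property. Condition on $(\xi,\zeta)$ with $\norm\xi_2,\norm\zeta_2\le3\sqrt n$. Fix $y$ with $\kappa(y)\le1-c_0$ and $\chi(y)\ge1+c_0$. Then, with conditional probability at least $1-Ce^{-c_2n}$,
\begin{equation}\label{eq:gap}
\lambda_{\max}(M_y)\ge\lambda_{\max}(\Pi M_y\Pi)+c_1 .
\end{equation}
\end{lemma}

We use the following result. Let $l_i$ be the creation operators on the full Fock space. They satisfy $l_i^*l_j=\delta_{ij}I$, and the vacuum vector $\omega$ is orthogonal to their ranges. For a matrix $Y=Y_0+\sum_ig_iY_i$ with independent real standard Gaussians $g_i$, put
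\[
Y_\free=Y_0\otimes I+\sum_iY_i\otimes(l_i+l_i^*).
\]

\begin{theorem}[{\cite[Theorem~2.2]{BCSV}}]\label{thm:bcsv}
Let $Y$ be a Hermitian $k\times k$ matrix of this form, with $k\ge2$. Let $\varsigma^2=\norm{\E(Y-Y_0)^2}$, and let $\nu^2$ be the spectral norm of the covariance matrix of the entries of $Y$. For $t\ge0$, with probability at least $1-e^{-t^2}$, the Hausdorff distance between the spectra $\spec(Y)$ and $\spec(Y_\free)$ is at most
\[
C\sqrt{\nu\varsigma}\,(\log k)^{3/4}+C\nu t .
\]
\end{theorem}

The last term in \cite{BCSV} has a smaller parameter in place of $\nu$, which we do not need.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Write $H=H_y$, $T=T_y$, and $\bar h=\theta\av f(t_k)$. Since $f\ge-3/8$, we have $1+\bar h>0$. The matrix $Z_0=Z(I-\Pi)$ is determined by $(\xi,\zeta)$ and has norm at most $5$. The matrix $Z\Pi=\sum_ig_iZ_i$ is centered Gaussian and independent of $(\xi,\zeta)$. We identify a matrix with its tensor product with $I$. Then
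\[
Z_\free=Z_0+\sfC+\sfD,\qquad\sfC=\sum_iZ_i\otimes l_i,\qquad\sfD=\sum_iZ_i\otimes l_i^* ,
\]
with $\sfC=\sfC\Pi$ and $\sfD=\sfD\Pi$.

The relations $l_i^*l_j=\delta_{ij}I$ give $\sfD\sfD^*=\E[Z\Pi Z^*]$ and $\sfC^*Y\sfC=\E[\Pi Z^*YZ\Pi]$ for any fixed matrix $Y$. The matrices $A$ and $B$ are independent, and each $2\times2$ block of $H$ and of $H^2$ has equal diagonal entries. Hence
\begin{equation}\label{eq:fock}
\sfD\sfD^*=I,\qquad\sfC^*\sfC=\tfrac n{n-1}\Pi,\qquad\sfC^*H\sfC=\bar h\,\Pi,\qquad\sfC^*H^2\sfC=\kappa\,\Pi .
\end{equation}
Since $T=I-(I+H)^{-1}$, expanding both sides shows that, for all vectors $g$ and $e$,
\begin{equation}\label{eq:square}
\ip{g+e}{T(g+e)}=\norm e^2+\ip g{Hg}-\ip{e-Hg}{(I+H)^{-1}(e-Hg)} .
\end{equation}
Put $M_\free=Z_\free^*TZ_\free$.

\emph{The bulk.} Apply \eqref{eq:square} with $g=\sfC x$ and $e=\sfD x$. As $I+H$ is positive definite, \eqref{eq:fock} gives
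\begin{equation}\label{eq:bulk}
\lambda_{\max}(\Pi M_\free\Pi)\le1+\bar h .
\end{equation}

\emph{The outlier.} Let $x_0=2^{-1/2}(u,\bar v)\otimes\omega$ and $g_0=Z_0x_0$. Then $g_0=(2n-2)^{-1/2}(\xi,\bar\zeta)\otimes\omega$, so
\[
\ip{g_0}{Hg_0}=\chi+\bar h .
\]
By \eqref{eq:fock}, $\norm{\sfD^*H\sfC}\le\sqrt\kappa<1$. So there is a unique $x_1$ with
\[
x_1=\sfD^*Hg,\qquad\text{where }g=g_0+\sfC x_1 .
\]
This vector lies in the range of $\Pi$ and satisfies $\sfD x_1=Hg$. The range of $\sfC$ is orthogonal to $\cz^{2n}\otimes\omega$, and $H$ preserves the latter space. Hence
\[
\norm{x_1}^2=\norm{Hg}^2=\norm{Hg_0}^2+\kappa\norm{x_1}^2,\qquad\ip g{Hg}=\chi+\bar h+\bar h\norm{x_1}^2 .
\]
In particular, $x=x_0+x_1$ has $\norm x^2=1+\norm{x_1}^2\le K_0$ for a constant $K_0=K_0(L)$. Since $Z_\free x=g+Hg$, identity \eqref{eq:square} with $e=Hg$ gives
\[
\ip x{M_\free x}=\norm{Hg}^2+\ip g{Hg}=(1+\bar h)\norm x^2+\chi-1 .
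\]
Thus
\begin{equation}\label{eq:outlier}
\lambda_{\max}(M_\free)\ge1+\bar h+c_0/K_0 .
\end{equation}

\emph{Return to the Gaussian matrix.} Write $T=|T|^{1/2}J|T|^{1/2}$ with $J=J^*=J^{-1}$, and put $W=|T|^{1/2}Z$. For real $\lambda$ define
\[
Y(\lambda)=\begin{pmatrix}\lambda I&W^*\\W&J\end{pmatrix}
=\begin{pmatrix}I&W^*J\\0&I\end{pmatrix}\begin{pmatrix}\lambda I-M_y&0\\0&J\end{pmatrix}\begin{pmatrix}I&0\\JW&I\end{pmatrix}.
\]
The same factorization holds in the free model. Outside an event of conditional probability $Ce^{-cn}$, both $\norm W$ and $\norm{W_\free}$ are at most an absolute constant $K_1$. The spectra of $M_y$ and $M_\free$ then lie in $[-K_1^2,K_1^2]$. The factorization shows that $Y(\lambda)$ is singular exactly when $\lambda\in\spec M_y$, and that
\begin{equation}\label{eq:lin}
\min\{1,\dist(\lambda,\spec M_y)\}\le(1+K_1)^2\dist(0,\spec Y(\lambda)).
\end{equation}
Both statements also hold in the free model.

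The Hermitian Gaussian matrix $Y(\lambda)$ has $\varsigma\le C$ and $\nu\le C/\sqrt n$. Fix $\epsilon>0$ and apply Theorem~\ref{thm:bcsv}, with $t=c\epsilon\sqrt n$, at the points of an $\epsilon$-grid of $[-K_1^2,K_1^2]$. The spectra of $Y(\lambda)$ and $Y_\free(\lambda)$ are $1$-Lipschitz in $\lambda$. So for large $n$, except with probability $C\epsilon^{-1}e^{-c\epsilon^2n}$, they are within Hausdorff distance $3\epsilon$ of each other for every $\lambda$ in the interval. For small $\epsilon$, \eqref{eq:lin} then places $\spec M_y$ and $\spec M_\free$ within Hausdorff distance $3(1+K_1)^2\epsilon$.

The same argument with $Z\Pi$ in place of $Z$ compares $\Pi M_y\Pi$ with $\Pi M_\free\Pi$. Choosing $\epsilon$ small in terms of $c_0/K_0$ and using \eqref{eq:bulk} and \eqref{eq:outlier} proves \eqref{eq:gap}.
\end{proof}

It remains to verify the hypotheses of Lemma~\ref{lem:gap} and to make its conclusion uniform.

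\medskip\noindent\emph{Step 1: expectations.} Let $y=Pw$. The $w_k$ are independent and circularly symmetric, with $\E|w_k|^2=1$, $\E|w_k|^4=4$, and $\E|w_k|^2(Q_k-1)=1$. Therefore
\[
\E|y_k|^2=\E\,\overline{y_k}w_k=\rho,\qquad\E|y_k|^2(Q_k-1)=\rho^2,\qquad\operatorname{Var}|y_k|^2=\rho^2+2\sum_j|P_{kj}|^4 .
\]
Since $I-P$ is positive semidefinite, $|P_{kj}|\le1-\rho$ for $j\ne k$. Also $\sum_{j\ne k}|P_{kj}|^2=\rho(1-\rho)$. Hence
\[
\operatorname{Var}|y_k|^2\le\rho^2+2\rho^4+2\rho(1-\rho)^3=\tfrac{39}{32}+O(1/n).
\]
Without clipping, that is with $L=\infty$, we obtain up to $O(1/n)$
\begin{equation}\label{eq:margins}
\E\chi(Pw)=\tfrac{35}{36}\big(\tfrac34+\tfrac9{32}\big)=\tfrac{385}{384}>1+5c_0,\qquad
\E\kappa(Pw)\le\big(\tfrac{35}{36}\big)^2\big(\tfrac34+\tfrac{39}{128}\big)<1-5c_0 .
\end{equation}

Let $\tilde\chi$ be defined like $\chi$, but with $[\xi_k]_L$ and $[\zeta_k]_L$ in place of $\xi_k$ and $\zeta_k$. Every fixed moment of $\xi_k$, $\zeta_k$, and $y_k$ is bounded independently of $n$, $k$, and $\Omega$. For $y_k$ this holds because the $w_j$ are subexponential and $\sum_j|P_{kj}|^2\le1$. By the Cauchy--Schwarz inequality, the effect of clipping on the expectations tends to zero uniformly as $L\to\infty$. Moreover, for every $y$,
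\[
|\chi(y)-\tilde\chi(y)|\le CL^2\av\big(Q_k\mathbf 1\{Q_k>L^2/2\}\big),
\]
and the mean of the right side also tends to zero. We can therefore fix an absolute constant $L$ such that
\[
\E\tilde\chi(Pw)\ge1+4c_0,\qquad\E\kappa(Pw)\le1-4c_0,
\]
and such that, by Bernstein's inequality, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:tilde}
\sup_y|\chi(y)-\tilde\chi(y)|\le c_0 .
\end{equation}
The summands of $\kappa$ and $\tilde\chi$ are bounded Lipschitz functions. So $\kappa$ and $\tilde\chi$ are $K/\sqrt n$-Lipschitz in $(\xi,\zeta,y)$ for an absolute constant $K$. The constants $c_1$ and $c_2$ of Lemma~\ref{lem:gap} are now absolute. We set $\gamma_0=c_1/2000$.

\medskip\noindent\emph{Step 2: a reference vector.} For $R\ge1$ let $w^R=[\xi]_R\odot[\zeta]_R$ and $y^R=Pw^R$. The vector $y^R$ is a $2R$-Lipschitz function of $(\xi,\zeta)$, and $\E\norm{y^R}_2^2\le m$. We have $|w_k-w_k^R|\le|w_k|$, and $\E|w_k-w_k^R|^2\to0$ as $R\to\infty$. Choose $R$ large in terms of $\delta$ and $\tau$. By \eqref{eq:conc} and Bernstein's inequality, with probability at least $1-Ce^{-cn}$,
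\begin{equation}\label{eq:ref}
\tilde\chi(y^R)\ge1+3c_0,\quad\kappa(y^R)\le1-3c_0,\quad\norm{y^R}_2\le(1+\delta)\sqrt m,\quad\norm{w-w^R}_1\le\delta m/\tau .
\end{equation}
Here and below, $C$ and $c$ may depend on $\delta$ and $\tau$.

\medskip\noindent\emph{Step 3: the gap near the reference vector.} Fix an absolute constant $\epsilon>0$ such that, on $\mathcal E$, the bound $\norm{y-y'}_\infty\le2\epsilon$ implies $\norm{M_y-M_{y'}}\le c_1/4$. Let
\[
\mathcal Y=\{y^R+e:\ e\in\epsilon(\mathbb Z+i\mathbb Z)^n,\ \norm e_2\le7\sqrt{\delta n}\},\qquad\beta=49\delta/\epsilon^2 .
\]
For every $\lambda>0$,
\[
|\mathcal Y|\le e^{\lambda\beta n}\Big(\sum_{j\in\mathbb Z}e^{-\lambda j^2}\Big)^{2n}.
\]
Taking $\lambda=\beta^{-1/2}$ shows that $|\mathcal Y|\le e^{c_2n/2}$ when $\delta$ is small. Fix an absolute constant $\delta_0\le\min\{\gamma_0,10^{-4}\}$ for which this holds for all $\delta\le\delta_0$, and for which $7K\sqrt{\delta_0}\le c_0$.

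The set $\mathcal Y$ depends only on $(\xi,\zeta)$. On the events \eqref{eq:tilde} and \eqref{eq:ref}, every element of $\mathcal Y$ has $\kappa\le1-c_0$ and $\chi\ge1+c_0$. By Lemma~\ref{lem:gap} and a union bound, with probability at least $1-Ce^{-cn}$ the gap \eqref{eq:gap} holds on all of $\mathcal Y$.

Now let $\norm{y-y^R}_2\le7\sqrt{\delta n}$. Rounding the real and imaginary parts of $y-y^R$ toward zero gives a point of $\mathcal Y$ within $2\epsilon$ of $y$ in $\ell_\infty$. So, on $\mathcal E$, the gap \eqref{eq:gap} holds for $y$ with $c_1/2$ in place of $c_1$. On this event $\norm{M_y}\le7\norm Z^2\le175$. A unit top eigenvector $x=(p,q)$ of $M_y$ satisfies
\[
c_1/2\le\ip x{M_yx}-\ip{\Pi x}{M_y\Pi x}\le350\,\norm{(I-\Pi)x}_2 .
\]
We conclude that
\begin{equation}\label{eq:overlap}
\max\{|\ip pu|,\ |\ip{\bar q}v|\}\ge2\gamma_0\qquad\text{whenever }\norm{y-y^R}_2\le7\sqrt{\delta n}.
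\end{equation}

\medskip\noindent\emph{Step 4: all signals and all noise vectors.} Let $u$ and $v$ range over $\delta/2$-nets of the unit vectors in $\Gamma_{s_1}$ and $\Gamma_{s_2}$. There are at most $e^{Cd}$ pairs. If $n$ is a large enough multiple of $d$, then with probability at least $1-Ce^{-cn}$ the statements \eqref{eq:ref} and \eqref{eq:overlap} hold for all these pairs, and the $(\calS_2,\tau,\delta)$-RIP holds.

The vector $\hat y$ does not change when $b$ is multiplied by a positive number. So consider $X=u'v'^\top\in\calM$ with unit factors, and $\norm z_2\le\delta$. Let $(u,v)$ be a net pair within $\delta/2$ of $(u',v')$ in each factor, and put $r=m^{-1/2}Uw^R$. By \eqref{eq:ref} and Lemma~\ref{lem:psi}(i), $\norm r_2\le1+\delta$ and $\tn{\A(uv^\top)-r}\le\delta$. The RIP then gives
\[
\tn r\ge1-2\delta,\qquad\big|\tn b-1\big|\le2\delta,\qquad\tn{b-r}\le4\delta .
\]
By parts (ii), (iii), and (iv) of Lemma~\ref{lem:psi},
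\[
\Big\|\frac{\psi(b)}{\tn b}-r\Big\|_2\le2\delta+\norm{\psi(b)-\psi(r)}_2+\norm{\psi(r)-r}_2\le2\delta+3\sqrt\delta+\sqrt{6\delta}\le7\sqrt\delta .
\]
Since $y^R=\sqrt m\,U^*r$, this means that $\norm{\hat y-y^R}_2\le7\sqrt{\delta n}$. So \eqref{eq:overlap} applies to $\hat y$. Replacing $(u,v)$ by $(u',v')$ changes the inner products by at most $\delta/2\le\gamma_0$, which proves the proposition. \qed

\section{Conclusion}\label{sec:concl}

With Gaussian dictionaries, stable recovery from subsampled convolution needs no spectral flatness, and its sample complexity is of order $s_1\log(en/s_1)+s_2\log(en/s_2)$. A polynomial-time algorithm attains this order when one signal has a coefficient of constant relative size. It attains the same order for all sparse signals when three quarters of the convolution is observed.

We have not shown that the optimal order is attainable in polynomial time for unpeaked signals when $m<3n/4$. In that regime our bound for the whole class is $\min(s_1,s_2)d$. The fraction $3/4$ comes from \eqref{eq:margins} and is not claimed to be sharp. The absolute constants are large, and the algorithm has not been tested numerically.

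\appendix

\section{Proof of Lemma~\ref{lem:psi}}\label{app:psi}

If $|h|_\tau\le1$, then $\norm h_2\le1$ and $\norm{U^*h}_\infty\le\tau/\sqrt m$. This gives (i).

The vector $\psi(r)$ maximizes $\re\ip hr-\frac12|h|_\tau^2$. Optimizing first over the direction of $h$ and then over its length gives (ii).

The vector $r-\psi(r)$ is a subgradient at $\psi(r)$ of the convex function $\frac m{2\tau^2}\norm{U^*\cdot}_\infty^2$. By monotonicity of subgradients,
\[
\norm{\psi(r)-\psi(r')}_2^2\le\re\ip{\psi(r)-\psi(r')}{r-r'} .
\]
Bound the right side by the Cauchy--Schwarz inequality, or by duality and (ii), to get (iii).

Finally, $\norm{\psi(r)-r}_2^2=\norm r_2^2-2\tn r^2+\norm{\psi(r)}_2^2$ and $\norm{\psi(r)}_2\le\tn r$. This gives (iv). \qed

\section{Proof of Corollary~\ref{cor:flat}}\label{app:flat}

By symmetry, suppose that $\mathsf{sf}(\Psi v)\le\mu$, and let $u$ and $v$ be unit vectors. On $\mathcal E$ we have $\norm{Bv}_\infty\le3\sqrt\mu$. Take $1/n$-nets of the unit sparse vectors, and let $u_0,v_0$ be the net points nearest to $u,v$. On $\mathcal E$,
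\[
\norm{Bv_0}_\infty\le6\sqrt\mu,\qquad\norm{Bv_0}_2\le3\sqrt n,\qquad\norm{\A(uv^\top-u_0v_0^\top)}_2\le18 .
\]
Fix a net pair and condition on any $B$ that satisfies the first two bounds. By \eqref{eq:model}, $\norm{\A(u_0v_0^\top)}_2$ is a $6\sqrt{\mu/m}$-Lipschitz function of $Au_0$, with second moment $\norm{Bv_0}_2^2/n\le9$. So it exceeds $4$ with probability at most $e^{-m/(36\mu)}$. There are at most $\exp(C(s_1+s_2)\log(en))$ net pairs, and a union bound gives $\norm{\A(uv^\top)}_2\le22$. Dividing the error bounds of Theorems~\ref{thm:stable} and~\ref{thm:alg} by $\fn X$ gives \eqref{eq:relative}. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

By symmetry, assume that $s_1\log(en/s_1)\ge d/2$. The unit vectors of $\Gamma_{s_1}$ contain a $1/2$-separated set of size at least $\max\{4,e^{cd}\}$. This follows from \cite[Lemma~10.12]{FR} when $s_1\le n/16$, and from a volumetric packing on one support otherwise. Let $\mathcal P$ be the corresponding set of matrices $ue_1^\top$.

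By Markov's inequality, with probability at least $2/3$ the average of $\norm{\A(X)}_2^2$ over $\mathcal P$ is at most $3$. Fix a realization for which this holds and the decoder exists. At least half of $\mathcal P$ is mapped into the ball of radius $\sqrt6$ in $\cz^m$. Applying the decoder to the midpoint of $\A(X)$ and $\A(X')$ shows that $\fn{X-X'}\le C_0\norm{\A(X-X')}_2$. So the images are $1/(2C_0)$-separated. Comparing volumes gives
\[
e^{cd/2}\le|\mathcal P|/2\le(1+10C_0)^{2m},
\]
which is the claim. \qed

\end{document}
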